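\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathsf{H}_{\alpha,f}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}\ }

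\begin{document}

\title[Effective Hamiltonian for $\delta$-interactions on Lipschitz graphs]
{An effective Hamiltonian at arbitrary coupling for $\delta$-interactions
supported on Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator in $\R^d$ with an attractive
$\delta$-interaction of strength $\alpha$ on the graph of a Lipschitz function
$f$. We introduce an explicit potential $W\ge0$ on $\R^{d-1}$, which measures
the oscillation of $\nabla f$ on the length scale $1/\alpha$. We prove that
every min-max level of the operator, counted from $-\frac14\alpha^2$, lies
between the corresponding levels of $-\Delta-KW$ and $-\Delta-K^{-1}W$. The
constant $K$ depends only on $d$ and on the Lipschitz constant $L$, and
$K\to1$ as $L\to0$. For $d\le4$ nothing else is assumed; for $d\ge5$ the upper
bound requires $L<1$. Among the consequences are two-sided bounds on the number
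of bound states, Lieb--Thirring inequalities uniform in $\alpha$, the weak
deformation asymptotics for rough non-compact profiles, and a necessary and
sufficient condition for weak deformations not to bind when $d\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
An attractive $\delta$-interaction on a hypersurface describes a quantum
particle which is guided along the hypersurface but can tunnel away from it;
see \cite{E08} and \cite[Chap.~10]{EKo}. Bending the support may create
spectrum below the threshold of the flat problem, and a basic task of the
theory is to read this spectrum off the geometry. Earlier results are mainly
of three kinds:
\begin{itemize}
\item[--] existence of bound states for particular supports, such as
asymptotically straight curves \cite{EI01}, conical surfaces
\cite{BEL14,OP18} and surfaces with rotationally symmetric ends \cite{KK24},
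and their absence for circular cones in dimensions $d\ge4$ \cite{LO16};
\item[--] strong-coupling asymptotics for smooth supports, governed by a
Schr\"odinger operator with a curvature-induced potential \cite{EY02,EK03};
\item[--] asymptotics of the ground state for weak deformations of a line
\cite{EK15} or of a plane \cite{EKL18}.
\end{itemize}
A recent account is given in the introduction to \cite{HLV26}.

These results do not say how many bound states a general support produces at a
given coupling, or how deep they lie. For hard-wall waveguides there are
spectral estimates of this kind, see e.g.\ \cite{ELW04}. In the leaky model,
however, the particle explores the whole space. Outside the asymptotic regimes
one has neither a small parameter nor usable tubular coordinates.

In this paper we answer both questions for Lipschitz graphs, up to a constant
in front of an explicit potential. We show that a reduction to a
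Schr\"odinger operator in one dimension less holds at \emph{every} coupling and
for \emph{all} eigenvalues at once, provided that curvature is replaced by a
suitable non-local quantity. No smoothness or asymptotic flatness is needed,
and for $d\le4$ no smallness either.

\subsection*{Notations}
We put $n:=d-1\ge1$ and write $\bx=(x,x_d)\in\R^n\times\R$. The symbol
$\|\cdot\|$ stands for the $L^2$-norm over the whole space on which a function
is defined, and $\widehat\psi$ for the unitary Fourier transform. Matrices
carry the Hilbert--Schmidt norm. Positive constants $c,C$ depend only on $d$
and on the Lipschitz bound $L$, and $C_d$ only on $d$; their values may change
from line to line. The min-max levels of a semi-bounded operator or form are
denoted by $\lambda_1(\cdot)\le\lambda_2(\cdot)\le\dots$. They are the
eigenvalues below the essential spectrum, followed by the bottom of the latter
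if there are only finitely many. Trial functions are real-valued.

\subsection{The spectral problem for $\delta$-interaction supported on a
Lipschitz graph}
Let $f\colon\R^n\to\R$ be a Lipschitz function with $|\nabla f|\le L$, where
$L>0$. Let $\Gamma:=\{(x,f(x))\colon x\in\R^n\}$ be its graph, with surface
measure $\sigma$ and upward unit normal $\nu$. By the trace inequality, for
every $\alpha>0$ the form
\begin{equation}\label{eq:form}
H^1(\R^d)\ni u\mapsto\|\nabla u\|^2-\alpha\int_\Gamma|u|^2\dd\sigma
\end{equation}
is closed and semi-bounded, and $C_0^\infty(\R^d)$ is a core;
cf.~\cite{BEKS}.

\begin{definition}
We denote by $\Op$ the self-adjoint operator in $L^2(\R^d)$ associated with
\eqref{eq:form}. We set
$E_j(\alpha,f):=\big(-\frac14\alpha^2-\lambda_j(\Op)\big)_+$ and
$\cN_{\alpha,f}:=\#\{j\colon E_j(\alpha,f)>0\}$.
\end{definition}

Thus $\cN_{\alpha,f}$ is the dimension of the spectral subspace below
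$-\frac14\alpha^2$. It vanishes for affine $f$. Our starting point is the
following result of Exner, Kondej and Lotoreichik.

\begin{prop}[\cite{EKL18}]\label{prop:known}
Let $d=3$ and $0\not\equiv f\in C^2_0(\R^2)$, and put
\begin{equation}\label{eq:D}
\cD_{\alpha,f}:=\alpha^2\int|p|^2
\Big(1-\frac{2\alpha}{\sqrt{4|p|^2+\alpha^2}+\alpha}\Big)
|\widehat f(p)|^2\dd p .
\end{equation}
Then $\cN_{\alpha,\beta f}=1$ for all small $\beta>0$, and
\begin{equation}\label{eq:weak}
\lim_{\beta\to0+}\beta^2\ln E_1(\alpha,\beta f)=-\frac{16\pi}{\cD_{\alpha,f}}.
\end{equation}
\end{prop}

We quote the expansion of \cite{EKL18} on the logarithmic scale, where it is
invariant under dilations. The final section of that paper suggests that the
result extends to rough, non-compactly supported $f$ with
$\cD_{\alpha,f}<\infty$, and that weak deformations do not bind when $d\ge4$.
Both statements will follow from our theorem.

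\subsection{Main result}
Let $k_\alpha$ be the probability density on $\R^n$ determined by
\[
\int k_\alpha(z)e^{-ip\cdot z}\dd z=\frac{2\alpha}{\sqrt{4|p|^2+\alpha^2}+\alpha}.
\]
It is positive and radial, and it decays exponentially on the scale
$1/\alpha$; see \eqref{eq:k}. We define the \emph{effective potential} by
\begin{equation}\label{eq:W}
W_{\alpha,f}(x):=\frac{\alpha^2}{8}\int_{\R^n}k_\alpha(x-y)\,
|\nabla f(x)-\nabla f(y)|^2\dd y .
\end{equation}
It satisfies $0\le W_{\alpha,f}\le\frac12\alpha^2L^2$, and for $f\in C^2$ it
tends pointwise to $\frac14|\nabla^2f|^2$ as $\alpha\to\infty$. For any
Lipschitz $f$ we set $\cD_{\alpha,f}:=4\int W_{\alpha,f}\dd x\in[0,\infty]$.
By Plancherel's theorem this agrees with \eqref{eq:D} when $f\in H^1(\R^n)$.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $L>0$. There is a constant $K=K(d,L)\ge1$ such that the
following holds for all $f$ with $|\nabla f|\le L$, all $\alpha>0$ and all
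$j\in\mathbb N$. The comparison operators act in $L^2(\R^{d-1})$.
\begin{enumerate}
\item One has
\[
\lambda_j(\Op)+\tfrac14\alpha^2\ \ge\ \lambda_j\big(-\Delta-K\,W_{\alpha,f}\big).
\]
\item If $d\le4$, or if $L<1$, then also
\[
\lambda_j(\Op)+\tfrac14\alpha^2\ \le\ \lambda_j\big(-\Delta-K^{-1}W_{\alpha,f}\big).
\]
\item For all sufficiently small $L$ one can take $K=1+C_dL$.
\end{enumerate}
\end{thm}

The theorem turns estimates for ordinary Schr\"odinger operators into
estimates for geometrically induced bound states. We first list some of them
for surfaces in $\R^3$.

\begin{cor}\label{cor:3}
Let $d=3$ and let $f$ be Lipschitz and not affine.
\begin{enumerate}
\item For every $\alpha>0$,
\[
\max\{1,c\,\cD_{\alpha,f}\}\le\cN_{\alpha,f}\le
1+C\int_{\R^2}W_{\alpha,f}(x)\ln(2+\alpha|x|)\dd x .
\]
\item One has $\inf\sigma_{\rm ess}(\Op)\le-\frac14\alpha^2$, with equality
if, and only if,
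\begin{equation}\label{eq:osc}
\int_{B_1(x)}\int_{B_1(x)}|\nabla f(y)-\nabla f(z)|^2\dd y\dd z\to0,
\qquad|x|\to\infty .
\end{equation}
\item If $\cD_{\alpha,f}<\infty$, then \eqref{eq:weak} holds. If the integral
in {\rm(i)} is finite, then moreover $\cN_{\alpha,\beta f}=1$ for all small
$\beta>0$.
\item If $f$ has compact support and $s_f:=\sup\{s\le2\colon f\in H^s(\R^2)\}$,
then
\[
\limsup_{\alpha\to\infty}\frac{\ln\cN_{\alpha,f}}{\ln\alpha}=4-2s_f .
\]
\end{enumerate}
\end{cor}

So the constant $\cD_{\alpha,f}$, found in \cite{EKL18} by perturbation theory,
also counts the bound states of large deformations, up to a logarithmic weight.
By (iv), the number of bound states detects the Sobolev regularity of the
surface. The weakest part of (i), $\cN_{\alpha,f}\ge1$, is the binding at every
coupling asked for in \cite[Problem~7.5]{E08}, in the case of graphs.

For the other dimensions, let $\cM_f\in[0,\infty]$ be the best constant in
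\[
\int|\nabla^2f|^2\phi^2\dd x\le\cM_f\|\nabla\phi\|^2,\qquad
\phi\in C_0^\infty(\R^n),
\]
with $\cM_f:=\infty$ if $f\notin H^2_{\rm loc}(\R^n)$.

\begin{cor}\label{cor:d}
Let $f$ be Lipschitz.
\begin{enumerate}
\item Let $\gamma\ge\frac12$ if $d=2$, $\gamma>0$ if $d=3$, and $\gamma\ge0$
if $d\ge4$. If $f\in H^2_{\rm loc}(\R^n)$, then for all $\alpha>0$
\[
\sum_{j\colon E_j>0}E_j(\alpha,f)^\gamma\le
C(d,L,\gamma)\int_{\R^n}|\nabla^2f|^{2\gamma+n}\dd x .
\]
\item If $d=2$ and $\cD_{\alpha,f}<\infty$, then
$\frac1{16K}\cD_{\alpha,f}\le\sum_jE_j(\alpha,f)^{1/2}\le\frac K8\cD_{\alpha,f}$.
\item Let $d\ge4$. There is $\beta_0>0$ such that $\cN_{\alpha,\beta f}=0$ for
all $\alpha>0$ and all $\beta\in(0,\beta_0)$ if, and only if, $\cM_f<\infty$.
In particular, this is the case for every $f\in C_0^2(\R^n)$.
\end{enumerate}
\end{cor}

The proof rests on two ground-state representations. The first uses the
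single-layer potential of $\Gamma$ and gives parts (i) and (iii) of the
theorem. It brings in a quantity similar to the non-local second fundamental
form of \cite{DPW18}. Part (ii) is harder, because for large slopes no
expansion is available. Here we solve the non-linear equation
$\Delta v\pm\alpha|\nabla v|=0$, with the upper sign above $\Gamma$ and the
lower sign below it, and build trial functions from $|\nabla v|^{1/2}$. The
level sets of $v$ take over the role of parallel surfaces. The use of such
equations together with Bochner's formula is borrowed from scalar curvature
geometry, where it is due to Stern \cite{St22} and to Hirsch, Kazaras and
Khuri \cite{HKK22}; see \cite{HKKZ24} for applications to spectral
inequalities on Riemannian bands.

\subsection*{Organisation of the paper}
Section~\ref{sec:rep} contains the two representations and the estimates which
relate them to $W_{\alpha,f}$. Theorem~\ref{thm:main} is proved in
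Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}.
Section~\ref{sec:dis} discusses the hypotheses and what remains open.

\section{Ground-state representations}\label{sec:rep}

Let $\kappa:=\alpha/2$ and $f_\kappa:=\kappa f(\cdot/\kappa)$. Then $\Op$ is
unitarily equivalent to $\kappa^2\mathsf H_{2,f_\kappa}$, one has
$W_{\alpha,f}(x)=\kappa^2W_{2,f_\kappa}(\kappa x)$, and $f_\kappa$ has the same
Lipschitz constant as $f$. We therefore \emph{assume $\alpha=2$} in this section
and the next. We write $k:=k_2$, $W:=W_{2,f}$ and
\[
w:=\nabla f,\qquad\ell:=1+L,\qquad t:=x_d-f(x),\qquad
\omega:=\sqrt{1+|p|^2}.
\]
The map $(x,t)\mapsto(x,f(x)+t)$ preserves volume, and both it and its inverse
are $\ell$-Lipschitz. The forms to be compared are
\[
\frh[u]:=\|\nabla u\|^2+\|u\|^2-2\int_\Gamma u^2\dd\sigma,\qquad
\frs_\tau[\phi]:=\|\nabla\phi\|^2-\tau\|\phi\|_W^2,
\]
where $\|\phi\|_W^2:=\int W\phi^2\dd x$. Since $W\ge0$, we have
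$\lambda_j(\frs_\tau)\le0$ for all $j$ and all $\tau>0$.

\subsection{The effective potential}
Let $G$ be Green's function of $-\Delta+1$ in $\R^d$. It is positive and
radially decreasing, and we write $G(r)$ also for its profile. Put
$g(z):=G(z,0)$ for $z\in\R^n$. We shall use the standard facts
\begin{equation}\label{eq:G}
\int_{\R^n}G(z,t)e^{-ip\cdot z}\dd z=\frac{e^{-\omega|t|}}{2\omega},\qquad
r^j|G^{(j)}(r)|\le C_d\,g_*(r)\quad(0\le j\le3),
\end{equation}
where $g_*(r):=r^{1/2-n}e^{-r/2}$. The function $g_*(|z|)$ has finite moments
of all orders on $\R^n$. By \eqref{eq:G}, the function
\begin{equation}\label{eq:k}
k(z)=4\int_0^\infty e^{-t}\big(G(z,0)-G(z,t)\big)\dd t
\end{equation}
satisfies $\int k(z)e^{-ip\cdot z}\dd z=2/(\omega+1)$, so it is indeed the
density $k_2$. We have $0<k\le4g$. The ratio $k/g$ is continuous and tends to
$4$ at the origin. Hence it is bounded away from zero on every ball.

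For a vector-valued function $b$ on $\R^n$ put $\delta_zb:=b(\cdot+z)-b$. Since
$\delta_z(\phi b)-\phi\,\delta_zb=b(\cdot+z)\,\delta_z\phi$, we have
\begin{equation}\label{eq:comm}
\|\delta_z(\phi b)-\phi\,\delta_zb\|\le\|b\|_\infty|z|\,\|\nabla\phi\|,
\qquad\phi\in H^1(\R^n).
\end{equation}
By definition $\|\phi\|_W^2=\frac12\int k(z)\|\phi\,\delta_zw\|^2\dd z$. For
$a\in L^2(\R^n;\R^n)$ we similarly set
\begin{equation}\label{eq:semi}
[a]^2:=\frac12\int k(z)\|\delta_za\|^2\dd z
=\int\frac{|p|^2}{(\omega+1)^2}|\widehat a(p)|^2\dd p .
\end{equation}

\begin{lem}\label{lem:diff}
For all $\phi\in H^1(\R^n)$ and $z\in\R^n$,
\begin{enumerate}
\item $\big|[\phi w]-\|\phi\|_W\big|\le C_dL\|\nabla\phi\|$;
\item $\|\phi\,\delta_zw\|\le C_d(1+|z|)\big(\|\phi\|_W+L\|\nabla\phi\|\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from \eqref{eq:comm} and Minkowski's inequality. Next,
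$|e^{ip\cdot z}-1|\le\min\{2,|p||z|\}\le6(1+|z|)|p|/(\omega+1)$, whence
$\|\delta_za\|\le6(1+|z|)[a]$. Taking $a=\phi w$ and using \eqref{eq:comm} and
(i), we get (ii).
\end{proof}

\subsection{The single-layer potential}
Define
\[
U(\bx):=2\int_\Gamma G(\bx-\by)\dd\sigma(\by),\qquad Q(x):=U(x,f(x))-1,
\]
and $V:=2\sqrt{1+|w|^2}\,(1+Q)Q$. The function $U$ is continuous, belongs to
$H^1_{\rm loc}(\R^d)$ and solves $(-\Delta+1)U=2\sigma$ weakly. If $f$ is
affine, then $Q=0$ by \eqref{eq:G}.

\begin{lem}\label{lem:U}
The following statements hold.
\begin{enumerate}
\item $\ell^{-d}e^{-\ell|t|}\le U\le\ell^{d}e^{-|t|/\ell}$. In particular
$\|V\|_\infty\le C$, and $\|Q\|_\infty+\|V\|_\infty\le C_dL$ if $L\le1$.
\item For continuous, compactly supported $\chi\in H^1(\R^d)$,
\begin{equation}\label{eq:gsr}
\frh[U\chi]=\int_{\R^d}U^2|\nabla\chi|^2\dd\bx-
\int_{\R^n}V(x)\,\chi(x,f(x))^2\dd x .
\end{equation}
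\item $Q(x)\le\ell\int g(z)|w(x+z)-\xi|^2\dd z$ for all $x,\xi\in\R^n$.
\item For every $\eps>0$ there is $C_\eps=C(d,L,\eps)$ such that
\[
\int V_+\phi^2\dd x\le\eps\|\nabla\phi\|^2+C_\eps\|\phi\|_W^2,\qquad
\phi\in H^1(\R^n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The distance from $(x,f(x)+t)$ to $(x+z,f(x+z))$ lies between
$\ell^{-1}|(z,t)|$ and $\ell|(z,t)|$, and the Jacobian $\sqrt{1+|w|^2}$ lies
between $1$ and $\ell$. Now apply \eqref{eq:G} with $p=0$.

(ii) Write $|\nabla(U\chi)|^2=U^2|\nabla\chi|^2+\nabla U\cdot\nabla(U\chi^2)$
and test the equation for $U$ with $U\chi^2$.

(iii) Let $e:=(-\xi,1)/\sqrt{1+|\xi|^2}$ and $\bx=(x,f(x))$. Since
$2=|\nu-e|^2+2\nu\cdot e$,
\[
U(\bx)=\int_\Gamma G(\bx-\by)|\nu(\by)-e|^2\dd\sigma
+2\int_\Gamma G(\bx-\by)\,\nu(\by)\cdot e\dd\sigma .
\]
We have $G\in W^{1,1}(\R^d)$. By the divergence theorem the last integral is
the integral of $e\cdot\nabla_{\by}G(\bx-\by)$ over the region below $\Gamma$.
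It is therefore at most $\int_{\R^d}(e\cdot\nabla G)_+=\int_{\R^n}g=\frac12$.
In the first integral we use $G(\bx-\by)\le g(x-y)$ and
$|\nu(\by)-e|\le|w(y)-\xi|$.

(iv) Choosing $\xi=w(x)$ in (iii), we obtain
$\int V_+\phi^2\le C\int g(z)\|\phi\,\delta_zw\|^2\dd z$. By
Lemma~\ref{lem:diff}\,(ii), the region $|z|>R$ contributes at most
$\eps(\|\nabla\phi\|^2+\|\phi\|_W^2)$ if $R$ is large. On $|z|\le R$ the
kernel $g$ is bounded by a multiple of $k$.
\end{proof}

\subsection{Weak deformations}
For small slopes, $V$ and $W$ agree to leading order as quadratic forms,
although not pointwise. We abbreviate
$\cE:=\|\nabla\phi\|^2+\|\phi\|_W^2$.

\begin{prop}\label{prop:weak}
If $L\le1$, then for all $\phi\in H^1(\R^n)$
\[
\int|V|\phi^2\dd x\le C_d\,\cE\qquad\text{and}\qquad
\Big|\int(V-W)\phi^2\dd x\Big|\le C_dL\,\cE .
\]
\end{prop}

\begin{proof}
Put $\bar\delta_zb:=\int_0^1\delta_{sz}b\dd s$ and $J(z):=-G'(|z|)/|z|$. By
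Minkowski's inequality, \eqref{eq:comm} and Lemma~\ref{lem:diff}\,(ii) remain
true with $\bar\delta_z$ in place of $\delta_z$. Define
\begin{align*}
q&:=\int\big(g(z)|\delta_zw|^2-J(z)(z\cdot\bar\delta_zw)^2\big)\dd z,\\
q_*&:=\int g_*(|z|)\big(|\delta_zw|^2+|\bar\delta_zw|^2\big)\dd z .
\end{align*}
Then $|q|\le C_dq_*$ by \eqref{eq:G}, and $\int q_*\phi^2\le C_d\cE$ by
Lemma~\ref{lem:diff}\,(ii).

\smallskip\noindent\emph{Expansion about the tangent plane.}
Fix a point $x$ of differentiability of $f$ and let $f_0$ be the affine
function tangent to $f$ at $x$. For $|s|\le1$ the function
$f_s:=f_0+s(f-f_0)$ is $3L$-Lipschitz. Let $F(s)$ be the value of $Q(x)$ for
$f_s$. Explicitly,
\[
F(s)=2\int\Phi_{|z|}\Big(\frac{f_s(x+z)-f(x)}{|z|},\nabla f_s(x+z)\Big)\dd z-1,
\]
where $\Phi_r(y_0,y):=G\big(r\sqrt{1+y_0^2}\,\big)\sqrt{1+|y|^2}$. For
$|y_0|,|y|\le3$ the derivatives of $\Phi_r$ up to order three are bounded by
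$C_dg_*(r)$. In particular $F\in C^2$. We have $F(0)=0$, and
Lemma~\ref{lem:U}\,(iii) with $\xi=w(x)$ gives $F(s)\le C_ds^2$ for both signs
of $s$. Hence $F'(0)=0$ and $Q(x)=\int_0^1(1-s)F''(s)\dd s$.

The two arguments of $\Phi_{|z|}$ are affine in $s$, with $s$-derivatives
$z\cdot\bar\delta_zw(x)/|z|$ and $\delta_zw(x)$ for almost all $(x,z)$. The
Hessian of $\Phi_r$ at these arguments differs by at most $C_dLg_*(r)$ from the
Hessian at the origin, which is the form $rG'(r)y_0^2+G(r)|y|^2$. Thus
$|Q-q|\le C_dLq_*$. By Lemma~\ref{lem:U}\,(i) we also have
$|V-2Q|\le C_dL|Q|$. Therefore
\begin{equation}\label{eq:Vq}
|V|\le C_dq_*,\qquad|V-2q|\le C_dLq_* ,
\end{equation}
and the first claim follows.

\smallskip\noindent\emph{Comparison of $2q$ with $W$.}
Let $a:=\phi w$. By \eqref{eq:comm} and Lemma~\ref{lem:diff}\,(ii), the
integral $\int q\phi^2$ differs by at most $C_dL\cE$ from
\[
q_0[a]:=\int\big(g(z)\|\delta_za\|^2-J(z)\|z\cdot\bar\delta_za\|^2\big)\dd z
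=\int\langle\mathsf m(p)\widehat a,\widehat a\rangle\dd p .
\]
Here, with $\vartheta:=p\cdot z$,
\[
\mathsf m(p)=\int\Big(g(z)|e^{i\vartheta}-1|^2\,I-
J(z)\Big|\int_0^1(e^{is\vartheta}-1)\dd s\Big|^2z\otimes z\Big)\dd z .
\]
This symmetric matrix satisfies $|\mathsf m(p)|\le C_d|p|^2$ and commutes with
all orthogonal maps fixing $p$. Hence $p$ is an eigenvector, with the eigenvalue
\[
\mathsf m_\parallel=\int g\,|e^{i\vartheta}-1|^2\dd z-\frac1{|p|^2}
\int J\,\big(2(1-\cos\vartheta)-2\vartheta\sin\vartheta+\vartheta^2\big)\dd z .
\]
The first integral equals $1-1/\omega$. Since $J(z)z=-\nabla g(z)$,
integration by parts and \eqref{eq:G} give
\[
\int J\vartheta^2\dd z=\frac{|p|^2}2,\qquad
\int J\vartheta\sin\vartheta\dd z=\frac{|p|^2}{2\omega},\qquad
\int J(1-\cos\vartheta)\dd z=\frac{\omega-1}2 .
\]
The third identity follows from the second, because applying $p\cdot\nabla_p$
to it produces the second one and both sides vanish at $p=0$. Consequently
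\[
2\mathsf m_\parallel=1-\frac2{\omega+1}=\frac{|p|^2}{(\omega+1)^2},
\]
which is the symbol in \eqref{eq:semi}. So only the component of
$\widehat a(p)$ orthogonal to $p$ contributes to $2q_0[a]-[a]^2$. As $w$ is a
gradient, $\p_ia_j-\p_ja_i=w_j\p_i\phi-w_i\p_j\phi$, and we get
\[
\big|2q_0[a]-[a]^2\big|\le C_d\int|p\wedge\widehat a|^2\dd p\le
C_dL^2\|\nabla\phi\|^2 .
\]
Finally, $\big|[a]^2-\|\phi\|_W^2\big|\le C_dL\cE$ by
Lemma~\ref{lem:diff}\,(i). Together with \eqref{eq:Vq} this proves the second
claim.
\end{proof}

\subsection{A non-linear substitute for the transverse ground state}
Now $L$ is arbitrary again. Let $m:=\operatorname{sgn}t$ and consider the
equation
\begin{equation}\label{eq:v}
\Delta v+2m|\nabla v|=0 .
\end{equation}
For $f=0$ it has a solution with $|\nabla v|^{1/2}=e^{-|t|}$, the ground state
of the one-dimensional $\delta$-interaction. In general we need a solution
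whose gradient is controlled in terms of $d$ and $L$ alone.

\begin{prop}\label{prop:v}
Let $R\ge2$ and $\Omega_R:=\{|x|<R,\ |t|<R\}$. Equation \eqref{eq:v} has a
solution $v\in\bigcap_{p<\infty}W^{2,p}(\Omega_R)\subset C^1(\Omega_R)$ such
that
\begin{enumerate}
\item $\p_dv>0$ and $|(\p_1v,\dots,\p_nv)|\le L\,\p_dv$;
\item $\int_{-R}^R|\nabla v|(x,f(x)+t)\dd t\le\ell$ for $|x|<R$;
\item $|\nabla v|\ge c$ for $|t|\le1$, where $c=c(d,L)$ does not depend on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Restrict $f$ to the cube $[-R,R]^n$ and extend it by reflections in the faces.
This changes neither the bound $L$ nor the equation in $\Omega_R$, so we may
assume that $f$ is periodic. We work on $\mathbb T^n\times(-M,M)$, where
$\mathbb T^n$ is the period torus and $M$ is large.

A function $y\in W^{2,p}_{\rm loc}$, $p>d$, with $\Delta y\le2|\nabla y|$ is a
supersolution of $\Delta+b\cdot\nabla$ for some measurable $b$ with $|b|\le2$.
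It therefore obeys the minimum principle. If $y\ge0$ on a ball $B_{4r}$ of
$\R^d$, it also obeys the weak Harnack inequality
\begin{equation}\label{eq:harnack}
\int_{B_{2r}}y\dd\bx\le C(d,r)\inf_{B_r}y ;
\end{equation}
see \cite[Thms.~8.18, 8.19]{GT}.

\smallskip\noindent\emph{Existence.}
We impose $v=0$ at $x_d=-M$ and $v=1$ at $x_d=M$. Any solution of
$\Delta v=-2sm|\nabla v|$, $s\in[0,1]$, with these boundary values satisfies
$0\le v\le1$. By the $L^p$-estimates and interpolation it is bounded in
$W^{2,p}$ uniformly in $s$. The Leray--Schauder theorem \cite[Thm.~11.3]{GT},
applied in $C^1$, yields a solution for $s=1$.

\smallskip\noindent\emph{Monotonicity.}
Let $e=(e',e_d)$ with $0<e_d<1$ and $e_d\ge L|e'|$. Then $m(\cdot+e)\ge m$, so
$y:=v(\cdot+e)-v$ satisfies
\[
\Delta y\le-2m\big(|\nabla v(\cdot+e)|-|\nabla v|\big)\le2|\nabla y|
\]
on $\{-M<x_d<M-e_d\}$. Since $y\ge0$ on the boundary of this set, $y\ge0$
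inside. Thus $e\cdot\nabla v\ge0$ for all such $e$, which gives the second
inequality in (i). It follows that $|\nabla v|\le\ell\,\p_dv$, and (ii) holds
because $0\le v\le1$. Applying \eqref{eq:harnack} to vertical difference
quotients and passing to the limit, we also get
\begin{equation}\label{eq:harnack2}
\int_{B_{2r}(\bx)}\p_dv\le C(d,r)\,\p_dv(\bx)
\end{equation}
whenever the closure of $B_{4r}(\bx)$ lies in the open slab.

\smallskip\noindent\emph{Lower bound.}
Mollifying $f$ on a sufficiently large scale, we find a smooth periodic
function $f^\circ$ with $|\nabla f^\circ|\le L$, $|\Delta f^\circ|\le1$ and
$|f^\circ-f|\le h$, where $h=h(d,L)$. On $\{f^\circ+h<x_d<M\}$ we have $m=1$.
There the function $Z:=\exp(-(x_d-f^\circ-h)/\ell)$ satisfies
\[
\Delta Z-2|\nabla Z|=\frac Z\ell\Big(\frac{\Lambda^2}\ell+\Delta f^\circ-2\Lambda\Big)\le0,
\qquad\Lambda:=\sqrt{1+|\nabla f^\circ|^2}\in[1,\ell],
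\]
while $\Delta(1-v)=2|\nabla(1-v)|$. The minimum principle applied to $Z-(1-v)$
gives $1-v\le Z$. Hence $v\ge\frac34$ at $t=T:=2h+\ell\ln4$. Symmetrically,
$v\le\frac14$ at $t=-T$. So the integral of $\p_dv$ over
$\{(y,y_d)\colon|y-x|<1,\ |y_d-f(y)|<T\}$ is at least half the volume of the
unit ball of $\R^n$, for every $x$.

If $\bx=(x,f(x)+t)$ with $|t|\le t_0$, this set lies in $B_{2r}(\bx)$ for some
$r=r(d,L,t_0)$. For large $M$, inequality \eqref{eq:harnack2} now gives
$\p_dv>0$ in $\Omega_R$ when we take $t_0=R$, and (iii) when we take $t_0=1$.
\end{proof}

For such a solution put $\rho:=|\nabla v|$ and $N:=\nabla v/\rho$. Both belong
to $W^{1,p}_{\rm loc}(\Omega_R)$ for all $p<\infty$, and by (i)
\begin{equation}\label{eq:cone}
N_d\ge1/\ell,\qquad1-N_d^2\le L^2N_d^2 .
\end{equation}
Let $A\colon Y\mapsto\p_YN$, $Y\perp N$, be the shape operator of the level
sets of $v$. Set $H:=\tr A=\dv N$ and $S:=H^2-|A|^2$, so that $S$ is their
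scalar curvature. Note that $|\nabla N|^2=|A|^2+|\p_NN|^2$. In the next two
statements, a \emph{test function} is a function with compact support in
$\Omega_R$ which lies in $W^{1,p}$ for all $p<\infty$.

\begin{lem}\label{lem:bochner}
For every test function $\chi$,
\begin{equation}\label{eq:bochner}
\frh[\rho^{1/2}\chi]=\int\rho\Big(|\nabla\chi|^2+
\tfrac14\big(S-|\nabla N|^2\big)\chi^2\Big)\dd\bx
-\int_\Gamma\rho\,|N-\nu|^2\chi^2\dd\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $Y:=\nabla\ln\rho$. Then $\p_i\p_jv=\rho(Y_iN_j+\p_iN_j)$. Contracting with
$N$ in the two possible ways shows that $Y=(Y\cdot N)N+\p_NN$. Taking the trace
and using \eqref{eq:v}, we find $Y\cdot N=-2m-H$.

For every compactly supported $H^1$-field $X$ one has
$\sum_{i,j}\int\p_i\p_jv\,\p_iX_j=\int\Delta v\,\dv X$. With $X=\chi^2N$ this
reads
\begin{align*}
\int\big(\nabla\rho\cdot\nabla\chi^2+\rho|\nabla N|^2\chi^2\big)
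&=-2\int m\dv(\rho\chi^2N)+2\int m\rho\,(Y\cdot N)\chi^2\\
&=4\int_\Gamma\rho\,(N\cdot\nu)\chi^2\dd\sigma+2\int m\rho\,(Y\cdot N)\chi^2 .
\end{align*}
We combine this with
$|\nabla(\rho^{1/2}\chi)|^2=\rho|\nabla\chi|^2+\frac12\nabla\rho\cdot\nabla\chi^2
+\frac14\rho|Y|^2\chi^2$. In $\frh[\rho^{1/2}\chi]$ the coefficient of
$\rho\chi^2$ on $\Gamma$ is then $2N\cdot\nu-2=-|N-\nu|^2$. In the volume
integral it is
\[
1+m\,Y\cdot N+\tfrac14|Y|^2-\tfrac12|\nabla N|^2
=\big(m+\tfrac12Y\cdot N\big)^2+\tfrac14|\p_NN|^2-\tfrac12|\nabla N|^2 .
\]
The square equals $\frac14H^2$, so this coefficient is
$\frac14(S-|\nabla N|^2)$.
\end{proof}

The only term in \eqref{eq:bochner} without a definite sign is $S$. We control
it by an integration by parts, using that the level sets are graphs.

\begin{prop}\label{prop:key}
Put $\Theta:=\rho^{1/2}$ if $d\le4$, and $\Theta:=(\rho N_d)^{1/2}$ if $d\ge5$
and $L<1$. Then for every test function $\zeta$
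\begin{equation}\label{eq:key}
\frh[\Theta\zeta]\le C\int\rho|\nabla\zeta|^2\dd\bx
-c\int\rho|\nabla N|^2\zeta^2\dd\bx-c\int_\Gamma\rho|N-\nu|^2\zeta^2\dd\sigma .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbf e$ be the vertical unit vector and $\tau:=\mathbf e-N_dN$ its
tangential part. Suppose first that $v$ is smooth. On a level set $\Sigma$ we
have $\nabla^\Sigma\tau=-N_dA$ and $\nabla^\Sigma N_d=A\tau$, and the tensor
$HI-A$ is divergence-free by the Codazzi equations; cf.~\cite{R73}. Hence, for
a smooth function $P=P(N_d)$,
\[
\dv_\Sigma\big(P\,(H\tau-A\tau)\big)=-PN_dS+P'\,(H\tau-A\tau)\cdot A\tau .
\]
We multiply by $\zeta^2$, integrate over $\Sigma$ and apply the coarea formula:
\begin{equation}\label{eq:null}
\int\rho\big(PN_dS-P'\,(H\tau-A\tau)\cdot A\tau\big)\zeta^2\dd\bx
=\int\rho P\,(H\tau-A\tau)\cdot\nabla\zeta^2\dd\bx .
\end{equation}
This identity does not use \eqref{eq:v} and contains no third derivatives of
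$v$. By mollification it therefore holds for our solution. For the two choices
of $P$ below, its right-hand side is bounded in modulus by
\[
C\int\rho|\nabla N||\zeta||\nabla\zeta|\le
\eps\int\rho|\nabla N|^2\zeta^2+C_\eps\int\rho|\nabla\zeta|^2,
\]
where $\eps>0$ is arbitrary.

\smallskip\noindent\emph{The case $d\le4$.}
Where $\tau\ne0$, let $A'$ be the compression of $A$ to the
$(n-1)$-dimensional space $\{N,\tau\}^\perp$, and put
$S':=(\tr A')^2-|A'|^2$. Where $\tau=0$, put $S':=0$. In an orthonormal basis
of $N^\perp$ starting with $\tau/|\tau|$ we have
$S-S'=2\big(A_{11}\tr A'-\sum_{j>1}A_{1j}^2\big)$, and thus
\[
(H\tau-A\tau)\cdot A\tau=\tfrac12(1-N_d^2)(S-S').
\]
For $P(s)=2/(1+s)$ the bracket on the left of \eqref{eq:null} becomes
$S-\frac{1-N_d}{1+N_d}S'$. Since $A'$ acts in dimension at most two,
$S'\le|A'|^2\le|\nabla N|^2$. In view of \eqref{eq:cone} we obtain
\[
\int\rho S\zeta^2\le\Big(\frac{\ell-1}{\ell+1}+\eps\Big)\int\rho|\nabla N|^2\zeta^2
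+C_\eps\int\rho|\nabla\zeta|^2 .
\]
For small $\eps$ the factor in brackets is less than $1$, and
\eqref{eq:bochner} with $\chi=\zeta$ gives \eqref{eq:key}.

\smallskip\noindent\emph{The case $L<1$.}
We take $\chi=N_d^{1/2}\zeta$ in \eqref{eq:bochner}. As $\p_iN\perp N$,
\eqref{eq:cone} implies
$|\nabla N_d|^2\le(1-N_d^2)|\nabla N|^2\le L^2N_d^2|\nabla N|^2$. Therefore
\[
|\nabla\chi|^2-\tfrac14|\nabla N|^2\chi^2\le
-\tfrac14\big(1-(1+\eps)L^2\big)N_d|\nabla N|^2\zeta^2+C_\eps|\nabla\zeta|^2 .
\]
The remaining volume term $\frac14\int\rho N_dS\zeta^2$ is estimated by
\eqref{eq:null} with $P=1$. Choosing $\eps$ small and using $N_d\ge1/\ell$, we
arrive at \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We have to show that
$\lambda_j(\frs_K)\le\lambda_j(\frh)\le\lambda_j(\frs_{1/K})$. Both
inequalities persist when $K$ is increased, so we may find $K$ for each of them
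separately. The proof has three steps.

\step{Step 1: Lower bound.}
Let $u\in C_0^\infty(\R^d)$, $\chi:=u/U$ and
$\widetilde\chi(x,t):=\chi(x,f(x)+t)$. For a parameter $\theta\ge\ell$ we
introduce the probability measure $\mathrm d\mu=\theta e^{-2\theta|t|}\dd t$
and put
\[
\phi(x):=\int\widetilde\chi(x,t)\dd\mu(t),\qquad r:=\widetilde\chi(\cdot,0)-\phi .
\]
The map $u\mapsto\phi\in H^1(\R^n)$ is linear. Integration by parts gives
$r=-\frac1{2\theta}\int\operatorname{sgn}(t)\,\p_t\widetilde\chi\dd\mu$, so
$4\theta^2r^2\le\int|\p_t\widetilde\chi|^2\dd\mu$. Moreover
$U^2\ge\ell^{-2d}e^{-2\theta|t|}$ by Lemma~\ref{lem:U}\,(i), and
$|\nabla\chi|\ge\ell^{-1}|\nabla\widetilde\chi|$. Set
$b:=\ell^{-2d-2}\theta^{-1}$. From \eqref{eq:gsr} and Jensen's inequality we
get, for all $E\ge0$,
\begin{equation}\label{eq:low}
\frh[u]+E\|u\|^2\ge b\big(\|\nabla\phi\|^2+E\|\phi\|^2+4\theta^2\|r\|^2\big)
-\int V(\phi+r)^2\dd x .
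\end{equation}
The last integral is at most $2\int V_+\phi^2+2\|V\|_\infty\|r\|^2$. Since
$b\theta^2$ grows linearly in $\theta$, we can fix $\theta=\theta(d,L)$ so that
$4b\theta^2\ge2\|V\|_\infty$. Lemma~\ref{lem:U}\,(iv) with $\eps=b/4$ then
yields
\begin{equation}\label{eq:low2}
\frh[u]+E\|u\|^2\ge c\,\big(\frs_K[\phi]+E\|\phi\|^2\big),\qquad E\ge0,
\end{equation}
with $c=b/2$ and some $K=K(d,L)$.

Suppose that $\lambda_j(\frh)<-E\le0$. Then the left-hand side of
\eqref{eq:low2} is negative definite on a $j$-dimensional subspace of
$C_0^\infty(\R^d)$. The map $u\mapsto\phi$ must be injective on this subspace,
and so $\lambda_j(\frs_K)<-E$. Since always $\lambda_j(\frs_K)\le0$, we conclude
that $\lambda_j(\frs_K)\le\lambda_j(\frh)$. This is (i).

\step{Step 2: Upper bound.}
Let $\mathcal F\subset C_0^\infty(\R^n)$ be a finite-dimensional subspace. Fix
$\eta\in C_0^\infty(\R)$ with $0\le\eta\le1$, $|\eta'|\le1$ and $\eta=1$ near
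zero. For $\phi\in\mathcal F$ put $\zeta(\bx):=\phi(x)\eta(\eps x_d)$. We take
$\eps>0$ so small that $\zeta=\phi$ on $\{|t|\le1\}$ for all
$\phi\in\mathcal F$, and then $R$ so large that all these $\zeta$ are supported
in $\Omega_R$. With $\Theta$ from Proposition~\ref{prop:key} we define the
linear map $\mathsf T\phi:=\Theta\zeta$.

By Proposition~\ref{prop:v}\,(ii) and (iii) and by \eqref{eq:cone},
\[
c\|\phi\|^2\le\|\mathsf T\phi\|^2\le\ell\|\phi\|^2,\qquad
\int\rho|\nabla\zeta|^2\le\ell\big(\|\nabla\phi\|^2+\eps^2\|\phi\|^2\big).
\]
We regard $\nu$ as a function of $x$ and set
$\bar N(x):=\int_0^1N(x,f(x)+t)\dd t$ for $|x|<R$. Then $|\bar N|\le1$ and
\[
|\nabla\bar N(x)|^2+|\bar N(x)-N(x,f(x))|^2\le C\int_0^1|\nabla N|^2(x,f(x)+t)\dd t .
\]
Since $\rho\ge c$ for $|t|\le1$, inequality \eqref{eq:key} implies
\begin{equation}\label{eq:up0}
\frh[\mathsf T\phi]\le C\big(\|\nabla\phi\|^2+\eps^2\|\phi\|^2\big)-c\,\cR,\qquad
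\cR:=\|\phi\nabla\bar N\|^2+\|\phi(\nu-\bar N)\|^2 .
\end{equation}

We next bound $\|\phi\|_W$ in terms of $\cR$. As $\nu_d\ge1/\ell$ and
$w=-(\nu_1,\dots,\nu_n)/\nu_d$, we have $|\delta_zw|\le C|\delta_z\nu|$. Using
\eqref{eq:comm} and the splitting $\phi\nu=\phi(\nu-\bar N)+\phi\bar N$, we find
\begin{align*}
\|\phi\,\delta_z\nu\|&\le\|\delta_z(\phi\nu)\|+|z|\|\nabla\phi\|\\
&\le2\|\phi(\nu-\bar N)\|+|z|\|\nabla(\phi\bar N)\|+|z|\|\nabla\phi\|
\le2(1+|z|)\big(\cR^{1/2}+\|\nabla\phi\|\big).
\end{align*}
Squaring and integrating against $k$ gives
$\|\phi\|_W^2\le C(\cR+\|\nabla\phi\|^2)$. We insert this into \eqref{eq:up0}.
It follows that there are constants $c$, $C_0$ and $K$, depending only on $d$
and $L$, such that on $\mathcal F$
\begin{equation}\label{eq:up}
\frh[\mathsf T\phi]\le C_0\big(\frs_{1/K}[\phi]+\eps^2\|\phi\|^2\big),\qquad
c\|\phi\|^2\le\|\mathsf T\phi\|^2\le C_0\|\phi\|^2 .
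\end{equation}

Now let $\lambda:=\lambda_j(\frs_{1/K})\le0$ and $\eps'>0$. Choose $\mathcal F$
of dimension $j$ with $\frs_{1/K}[\phi]\le(\lambda+\eps')\|\phi\|^2$ on
$\mathcal F$, and take $\eps^2\le\eps'$. By \eqref{eq:up} the map $\mathsf T$
is injective and
\[
\frh[\mathsf T\phi]\le C_0\lambda\|\phi\|^2+2C_0\eps'\|\phi\|^2
\le\big(\lambda+2C_0\eps'/c\big)\|\mathsf T\phi\|^2 .
\]
Letting $\eps'\to0$, we obtain $\lambda_j(\frh)\le\lambda$. This is (ii).

\step{Step 3: Small Lipschitz constant.}
Let $L$ be small. In \eqref{eq:low} we now take $\theta=\ell$, so that
$b\ge1-C_dL$. By $2|V\phi r|\le V^2\phi^2+r^2$, the bound
$\|V\|_\infty\le C_dL$ and Proposition~\ref{prop:weak},
\[
\int V(\phi+r)^2\dd x\le\|\phi\|_W^2+C_dL\,\cE+(1+C_dL)\|r\|^2 .
\]
The last term is absorbed by $4b\theta^2\|r\|^2$. Hence \eqref{eq:low2} holds
with $K=1+C_dL$.

For the upper bound we use $\mathsf T\phi:=U\zeta$, with $\zeta$ as in Step~2.
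Lemma~\ref{lem:U}\,(i) gives $\int U^2\dd t\le\ell^{2d+1}$ and
$c\|\phi\|^2\le\|\mathsf T\phi\|^2\le\ell^{2d+1}\|\phi\|^2$. By \eqref{eq:gsr}
and Proposition~\ref{prop:weak},
\[
\frh[\mathsf T\phi]\le\ell^{2d+1}\big(\|\nabla\phi\|^2+\eps^2\|\phi\|^2\big)
-\|\phi\|_W^2+C_dL\,\cE .
\]
Hence \eqref{eq:up} holds with $K=1+C_dL$. The min-max arguments of Steps~1
and~2 now give (iii). \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
(i) By scaling we may take $\alpha=2$. For a potential
$0\le\mathcal V\not\equiv0$ on $\R^2$, the number $\cN(\mathcal V)$ of negative
min-max levels of $-\Delta-\mathcal V$ is at least one and satisfies
\[
c\int\mathcal V\le\cN(\mathcal V)\le1+C\int\mathcal V\ln\langle x\rangle
+C\int\mathcal V\ln\big(2+\mathcal V\langle x\rangle^2\big),
\]
with absolute constants and $\langle x\rangle:=e+|x|$. The lower bound is due
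to Grigor'yan, Netrusov and Yau \cite{GNY04}, and the upper bound to Molchanov
and Vainberg; see \cite[Sec.~1]{GN15} for both. We apply them to $K^{-1}W$ and
to $KW\le2KL^2$, respectively.

(ii) The bottom of the essential spectrum is $\lim_j\lambda_j$, so the
inequality follows from Theorem~\ref{thm:main}\,(ii). Recall that $\nabla f$
is bounded and that $k_\alpha$ is integrable and, on each ball, bounded away
from zero. Covering large balls by overlapping unit balls, we see that
\eqref{eq:osc} is equivalent to $\int_{B_1(x)}W_{\alpha,f}\to0$.

If this holds, the bounded potential $W_{\alpha,f}$ is form-compact with
respect to $-\Delta$, and Theorem~\ref{thm:main}\,(i) gives equality. If it
fails, then $\int_{B_1(x_i)}W_{\alpha,f}\ge\eps>0$ along some sequence
$|x_i|\to\infty$. In two dimensions there is $\phi\in C_0^\infty$ with $\phi=1$
on $B_1(0)$ and $\|\nabla\phi\|^2<\eps/(2K)$. Its translates by $x_i$ show that
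$-\Delta-K^{-1}W_{\alpha,f}$ has negative essential spectrum. By
Theorem~\ref{thm:main}\,(ii) the inequality is then strict.

(iii) Put $\mathcal V:=W_{\alpha,f}\in L^1\cap L^\infty$, so that
$W_{\alpha,\beta f}=\beta^2\mathcal V$. We claim that
\[
\big\|\mathcal V^{1/2}(-\Delta+E)^{-1}\mathcal V^{1/2}\big\|
=\Big(\frac1{4\pi}\int\mathcal V+o(1)\Big)\ln\frac1E,\qquad E\to0+ .
\]
Indeed, for $E<1$ the resolvent kernel is at most
$\frac1{4\pi}\ln\frac1E+\frac1{2\pi}\ln_+\frac1{|x-y|}+C$, and the Schur test
with the weight $\mathcal V^{1/2}$ gives the upper estimate. The lower one
follows by testing with $\mathcal V^{1/2}$ cut off to large discs. By the
Birman--Schwinger principle,
$\tau\ln|\lambda_1(-\Delta-\tau\mathcal V)|\to-16\pi/\cD_{\alpha,f}$ as
$\tau\to0+$. We now apply Theorem~\ref{thm:main} to $\beta f$, with
$\tau=\beta^2K^{\pm1}$ and $K=1+O(\beta)$, and obtain \eqref{eq:weak}. The
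second statement follows from (i), whose upper bound is less than $2$ for small
$\beta$.

(iv) Let $f$ be supported in $B_R(0)$. Since $k$ decays exponentially, the
region $|x|>2R$ contributes $o(1)$ to the integral in (i) as
$\alpha\to\infty$. Thus for large $\alpha$
\[
\max\{1,c\,\cD_{\alpha,f}\}\le\cN_{\alpha,f}\le
C_f\,(1+\cD_{\alpha,f}\ln\alpha).
\]
By \eqref{eq:D}, $\cD_{\alpha,f}$ is comparable to
$\int|p|^2\min\{\alpha^2,|p|^2\}|\widehat f|^2\dd p$. If $f\in H^s$ with
$1\le s\le2$, this is $O(\alpha^{4-2s})$. Conversely, the bound
$\cD_{\alpha,f}=O(\alpha^{4-2s})$ gives
$\int_{\alpha\le|p|\le2\alpha}|\widehat f|^2=O(\alpha^{-2s})$, and so
$f\in H^{s'}$ for all $s'<s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d}]
For $f\in H^2_{\rm loc}$ we have
$|\delta_z\nabla f|^2\le|z|^2\int_0^1|\nabla^2f(\cdot+sz)|^2\dd s$. Since
$\int k_\alpha(z)|z|^2\dd z=2n/\alpha^2$, it follows that
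\begin{equation}\label{eq:conv}
W_{\alpha,f}\le\tfrac n4\,\mu_\alpha*|\nabla^2f|^2
\end{equation}
for a probability measure $\mu_\alpha$ on $\R^n$.

(i) In the stated range of $\gamma$, the Lieb--Thirring and
Cwikel--Lieb--Rozenblum inequalities \cite{FLW} bound the $\gamma$-th moment of
the negative eigenvalues of $-\Delta-\mathcal V$ by a constant times
$\int\mathcal V^{\gamma+n/2}$. We combine them with
Theorem~\ref{thm:main}\,(i), \eqref{eq:conv} and Young's inequality.

(ii) For $0\le\mathcal V\in L^1(\R)$, the sum of the square roots of the moduli
of the negative eigenvalues of $-\Delta-\mathcal V$ lies between
$\frac14\int\mathcal V$ and $\frac12\int\mathcal V$; see \cite{Sch78} and
\cite{HLT98}, respectively. The claim follows from Theorem~\ref{thm:main}.

(iii) Let $\cM_f<\infty$. By \eqref{eq:conv} and translation invariance,
$\int W_{\alpha,\beta f}\phi^2\le\frac n4\beta^2\cM_f\|\nabla\phi\|^2$ for all
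$\alpha$. Hence Theorem~\ref{thm:main}\,(i) gives $\cN_{\alpha,\beta f}=0$ as
soon as $\beta\le1$ and $nK\beta^2\cM_f\le4$.

Conversely, replacing $f$ by a small multiple, we may assume that $L<1$ and
$\cN_{\alpha,f}=0$ for all $\alpha$. Theorem~\ref{thm:main}\,(ii) gives
$\int W_{\alpha,f}\phi^2\le K\|\nabla\phi\|^2$. By
Lemma~\ref{lem:diff}\,(i), rescaled to $\alpha=2\kappa$,
\[
\int\frac{\kappa^2|p|^2}{(\sqrt{|p|^2+\kappa^2}+\kappa)^2}\,
\big|\widehat{\phi\nabla f}\big|^2\dd p\le C\|\nabla\phi\|^2 .
\]
Letting $\kappa\to\infty$, we obtain
$\|\nabla(\phi\nabla f)\|\le C\|\nabla\phi\|$ for all $\phi\in C_0^\infty$.
Thus $f\in H^2_{\rm loc}$ and $\cM_f<\infty$. Finally, for $f\in C_0^2(\R^n)$
with $n\ge3$, the constant $\cM_f$ is finite by Hardy's inequality.
\end{proof}

\section{Discussion}\label{sec:dis}

The dependence of $K$ on $L$ cannot be removed. For $d=4$ and $f(x)=L|x|$ there
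is no spectrum below $-\frac14\alpha^2$ by \cite{LO16}, whereas
$W_{\alpha,f}(x)\sim\frac12L^2|x|^{-2}$ at infinity. Sharpness of Hardy's
inequality in $\R^3$ then forces $K\ge2L^2$.

We have not settled whether the upper bound of Theorem~\ref{thm:main} holds for
$d\ge5$ and $L\ge1$. The restriction enters only in
Proposition~\ref{prop:key}, and it has a geometric origin. On the cylinder
$\mathbb S^{d-2}\times\R$ the quantity $S-|A|^2$ equals $(d-2)(d-4)$, which is
positive precisely for $d\ge5$. In these dimensions steep parts of a graph can
therefore repel the particle.

The identities \eqref{eq:gsr} and \eqref{eq:bochner} make sense for
hypersurfaces which are not graphs, including topologically non-trivial ones.
The graph structure is what provides the uniform bounds on $U$ and
$|\nabla v|$ and the control of the scalar curvature term. Some substitute for
it is necessary, because a round sphere in $\R^3$ is curved and yet has no
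spectrum below $-\frac14\alpha^2$. It would be interesting to know whether a
two-sided comparison holds for all unbounded chord-arc surfaces.

\begin{thebibliography}{HKKZ24}

\bibitem[BEL14]{BEL14} J.~Behrndt, P.~Exner, V.~Lotoreichik, Schr\"odinger
operators with $\delta$-interactions supported on conical surfaces,
\emph{J. Phys. A} \textbf{47} (2014), 355202.

\bibitem[BEK\v S94]{BEKS} J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin, P.~\v Seba,
Schr\"odinger operators with singular interactions,
\emph{J. Math. Anal. Appl.} \textbf{184} (1994), 112--139.

\bibitem[DPW18]{DPW18} J.~D\'avila, M.~del Pino, J.~Wei, Nonlocal $s$-minimal
surfaces and Lawson cones, \emph{J. Differential Geom.} \textbf{109} (2018),
111--175.

\bibitem[E08]{E08} P.~Exner, Leaky quantum graphs: a review,
\emph{Proc. Sympos. Pure Math.} \textbf{77} (2008), 523--564.

\bibitem[EI01]{EI01} P.~Exner, T.~Ichinose, Geometrically induced spectrum in
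curved leaky wires, \emph{J. Phys. A} \textbf{34} (2001), 1439--1450.

\bibitem[EK03]{EK03} P.~Exner, S.~Kondej, Bound states due to a strong $\delta$
interaction supported by a curved surface, \emph{J. Phys. A} \textbf{36}
(2003), 443--457.

\bibitem[EK15]{EK15} P.~Exner, S.~Kondej, Gap asymptotics in a weakly bent
leaky quantum wire, \emph{J. Phys. A} \textbf{48} (2015), 495301.

\bibitem[EKL18]{EKL18} P.~Exner, S.~Kondej, V.~Lotoreichik, Asymptotics of the
bound state induced by $\delta$-interaction supported on a weakly deformed
plane, \emph{J. Math. Phys.} \textbf{59} (2018), 013501; arXiv:1703.10854.

\bibitem[EKo15]{EKo} P.~Exner, H.~Kova\v r\'ik, \emph{Quantum Waveguides},
Springer, 2015.

\bibitem[ELW04]{ELW04} P.~Exner, H.~Linde, T.~Weidl, Lieb--Thirring
inequalities for geometrically induced bound states, \emph{Lett. Math. Phys.}
\textbf{70} (2004), 83--95.

\bibitem[EY02]{EY02} P.~Exner, K.~Yoshitomi, Asymptotics of eigenvalues of the
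Schr\"odinger operator with a strong $\delta$-interaction on a loop,
\emph{J. Geom. Phys.} \textbf{41} (2002), 344--358.

\bibitem[FLW22]{FLW} R.~L.~Frank, A.~Laptev, T.~Weidl, \emph{Schr\"odinger
Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University
Press, 2022.

\bibitem[GT01]{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem[GN15]{GN15} A.~Grigor'yan, N.~Nadirashvili, Negative eigenvalues of
two-dimensional Schr\"odinger operators, \emph{Arch. Ration. Mech. Anal.}
\textbf{217} (2015), 975--1028; arXiv:1112.4986.

\bibitem[GNY04]{GNY04} A.~Grigor'yan, Yu.~Netrusov, S.-T.~Yau, Eigenvalues of
elliptic operators and geometric applications, \emph{Surv. Differ. Geom.}
\textbf{9} (2004), 147--217.

\bibitem[HKK22]{HKK22} S.~Hirsch, D.~Kazaras, M.~Khuri, Spacetime harmonic
functions and the mass of 3-dimensional asymptotically flat initial data for
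the Einstein equations, \emph{J. Differential Geom.} \textbf{122} (2022),
223--258.

\bibitem[HKKZ24]{HKKZ24} S.~Hirsch, D.~Kazaras, M.~Khuri, Y.~Zhang, Spectral
torical band inequalities and generalizations of the Schoen--Yau black hole
existence theorem, \emph{Int. Math. Res. Not.} (2024), 3139--3175.

\bibitem[HLV26]{HLV26} M.~Holzmann, V.~Lotoreichik, M.~Vogel, On the discrete
spectrum of Dirac operators with Lorentz-scalar $\delta$-shell interactions
supported on unbounded curves, arXiv:2608.30651.

\bibitem[HLT98]{HLT98} D.~Hundertmark, E.~H.~Lieb, L.~E.~Thomas, A sharp bound
for an eigenvalue moment of the one-dimensional Schr\"odinger operator,
\emph{Adv. Theor. Math. Phys.} \textbf{2} (1998), 719--731.

\bibitem[KK24]{KK24} D.~Krej\v ci\v r\'ik, J.~K\v r\'i\v z, Bound states in
soft quantum layers, \emph{Publ. Res. Inst. Math. Sci.} \textbf{60} (2024);
arXiv:2205.04919.

\bibitem[LO16]{LO16} V.~Lotoreichik, T.~Ourmi\`eres-Bonafos, On the bound
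states of Schr\"odinger operators with $\delta$-interactions on conical
surfaces, \emph{Comm. Partial Differential Equations} \textbf{41} (2016),
999--1028.

\bibitem[OP18]{OP18} T.~Ourmi\`eres-Bonafos, K.~Pankrashkin, Discrete spectrum
of interactions concentrated near conical surfaces, \emph{Appl. Anal.}
\textbf{97} (2018), 1628--1649.

\bibitem[R73]{R73} R.~C.~Reilly, Variational properties of functions of the
mean curvatures for hypersurfaces in space forms, \emph{J. Differential Geom.}
\textbf{8} (1973), 465--477.

\bibitem[Sch78]{Sch78} U.-W.~Schmincke, On Schr\"odinger's factorization method
for Sturm--Liouville operators, \emph{Proc. Roy. Soc. Edinburgh Sect. A}
\textbf{80} (1978), 67--84.

\bibitem[St22]{St22} D.~Stern, Scalar curvature and harmonic maps to $S^1$,
\emph{J. Differential Geom.} \textbf{122} (2022), 259--269.

\end{thebibliography}
\end{document}
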